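\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=22cm,width=15cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LE}{\Lambda_{\mathrm{E}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\diverg}{div}

\title{Large planar Navier--Stokes flows with no-slip walls:\\
the inradius controls the decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
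We study the 2D incompressible Navier--Stokes equation in a bounded domain with
the no-slip condition. We prove that the classical exponential energy estimate
remains valid, up to an additive constant, when the first Stokes eigenvalue is
replaced by $c/\rho^2$, where $\rho$ is the inradius and $c$ is universal. This
rate depends neither on the number nor on the size of the holes of the domain,
so it can exceed the Stokes rate by an arbitrary factor.

As a consequence, the theorem of Constantin, Foias, Kukavica and Majda on
periodic solutions with exponential backward growth does not extend to no-slip
walls. In suitable smooth domains it fails for any prescribed number of
eigenvalues. It fails for the first eigenvalue in every simply connected
piecewise smooth domain, unless Schiffer's overdetermined problem is solvable
at that eigenvalue.

The proof reduces the question to unsteady Euler flows of finite enstrophy which
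vanish on the wall. Its main step shows that such a flow cannot hold a point at
rest in a uniform stream at small cost, because the stream sweeps the vorticity
away at all scales.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Historical context}

In 1973, Bardos and Tartar~\cite{BT} conjectured that the two-dimensional
Navier--Stokes flow has dense range in the energy space. In the periodic case,
Constantin, Foias, Kukavica and Majda~\cite{CFKM} found that, backward in time,
this flow resembles the Stokes flow. For each Stokes eigenvalue, the modes up to
that eigenvalue can be prescribed at will for a solution which exists at all
negative times and grows at most at the corresponding linear rate. Barnes, Liew
and Titi~\cite{BLT} have recently proved that these solutions are dense, which
settles the periodic conjecture. See~\cite{GT} for a comparison with other
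dissipative equations.

The construction of~\cite{CFKM} rests on the enstrophy balance, which a no-slip
wall destroys. To our knowledge, it was not known whether its conclusion
survives in a general bounded domain. We show that it does not, because large
flows lose their energy faster than linear theory predicts.

\subsection{Statement of the main results}

A \emph{domain} is a bounded connected open set $\Omega\subset\R^2$ with
Lipschitz boundary. Its \emph{inradius} $\rho$ is the largest radius of an open
disc contained in $\Omega$. For $\nu>0$, we consider
\begin{equation}\label{ns}
\left\{
\begin{aligned}
\partial_t u+(u\cdot\nabla)u-\nu\Delta u+\nabla p&=f &&\text{in }\Omega,\\
\diverg u&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Let $V$ be the space of divergence free fields in $H^1_0(\Omega)$ and let $H$ be
its closure in $L^2$. These fields are always extended by zero to $\R^2$. We
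write $\|\cdot\|$ for the $L^2$ norm and $\lambda_1\le\lambda_2\le\dots$ for the
Stokes eigenvalues. Let $f\in L^\infty(\R_+;L^2(\Omega))$ have norm $F$. Each
initial datum in $H$ generates a unique Leray solution
$u\in C^0(\R_+;H)\cap L^2_{\rm loc}(\R_+;V)$, which satisfies the energy equality
(see~\cite{Temam}). Hence
\begin{equation}\label{classical}
\|u(t)\|\le e^{-\nu\lambda_1t}\|u(0)\|+\frac{F}{\nu\lambda_1}.
\end{equation}
Our first result replaces $\lambda_1$ by a purely metric quantity.

\begin{theorem}\label{thm1}
There is a universal constant $c>0$ with the following property. For every
domain $\Omega$, there exists $R>0$ such that, for every $\nu>0$ and every $f$,
all Leray solutions to~\eqref{ns} satisfy
\begin{equation}\label{main}
\|u(t)\|\le e^{-c\nu t/\rho^2}\|u(0)\|+\frac{\rho^2F}{c\nu}+R\nu,
\qquad t\ge0.
\end{equation}
\end{theorem}

Assume now that $f\in L^2(\Omega)$ does not depend on time. A solution is
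\emph{ancient} if it is defined on $(-\infty,0]$. The values $u(0)$ of the
bounded ancient solutions form the global attractor $\cA$. By~\eqref{classical},
this set is bounded, and it reduces to $\{0\}$ when $f=0$. For $\lambda>0$, let
$\cM_\lambda\supset\cA$ be the set of the values $u(0)$ of the ancient solutions
such that
\[
\limsup_{t\to-\infty}\frac{\log(1+\|u(t)\|)}{\nu|t|}\le\lambda.
\]
Let $P_\lambda$ be the spectral projector on the Stokes eigenvalues not larger
than $\lambda$. On the torus, the theorem of~\cite{CFKM} asserts that
\begin{equation}\label{cfkm}
P_\lambda\cM_\lambda=P_\lambda H\quad\text{for every eigenvalue }\lambda.
\end{equation}
This is impossible if $\cM_\lambda=\cA$.

\begin{theorem}\label{thm2}
Property~\eqref{cfkm} fails under the no-slip condition, in the following two ways.
\begin{enumerate}
\item[(i)] Let $\Omega_0$ be a smooth domain and let $K,\delta>0$. By removing
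finitely many small discs from $\Omega_0$, one obtains a smooth domain $\Omega$
such that $|\lambda_n(\Omega)-\lambda_n(\Omega_0)|<\delta$ whenever
$\lambda_n(\Omega_0)\le K$, and in which $\cM_K=\cA$ for all $\nu$ and $f$.
\item[(ii)] Let $\Omega$ be a simply connected domain whose boundary contains a
$C^\infty$ arc. If the problem
\begin{equation}\label{schiffer}
\Delta\psi+\lambda_1\psi=1\ \text{ in }\Omega,\qquad\psi\in H^2_0(\Omega),
\end{equation}
has no solution, there exists $\lambda>\lambda_1$ such that $\cM_\lambda=\cA$ for
all $\nu$ and $f$. If it has a solution, then $\cM_{\lambda_1}$ is unbounded for
$f=0$.
\end{enumerate}
\end{theorem}

\subsection{Comments and references}

\begin{remark}[Relation to the Bardos--Tartar conjecture]
Theorem~\ref{thm2} answers the question of the extension of~\eqref{cfkm}. It does
not decide whether the union of all the sets $\cM_\lambda$ is dense, and we
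neither prove nor disprove the Bardos--Tartar conjecture for no-slip walls.
\end{remark}

\begin{remark}[Inradius and eigenvalues]
In simply connected domains, $\lambda_1\ge c/\rho^2$ by the inequality of Makai
and Hayman~\cite{Makai,Hayman}, so that~\eqref{main} follows
from~\eqref{classical}. In general the constant in that inequality deteriorates
with the number of holes (see~\cite{Croke}), since small holes have small
capacity and hardly move the spectrum. Thus Theorem~\ref{thm1} is false for the
Stokes equation. For the same reason, the term $R\nu$ cannot be dropped: small
solutions behave linearly. The disc shows that the order $\rho^{-2}$ is optimal
for a universal bound. Our constant $R$ is not explicit.
\end{remark}

\begin{remark}[Schiffer's problem]
Problem~\eqref{schiffer} is solvable in discs. If it is solvable in $\Omega$,
the Fourier transform of $\mathbf 1_\Omega$ vanishes on the circle
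$|\xi|^2=\lambda_1$. This rules out rectangles and non-circular ellipses. By a
theorem of Williams~\cite{Williams}, a simply connected domain with this property
has an analytic boundary, which rules out all polygons. The link
between~\eqref{schiffer}, constant wall vorticity and exact Navier--Stokes
solutions is discussed by Franzina~\cite{Fr1,Fr2}.
\end{remark}

\begin{remark}[Comparison with earlier results]
For a passive scalar in a strong prescribed flow, Berestycki, Hamel and
Nadirashvili~\cite{BHN} showed that the principal Dirichlet eigenvalue tends to
the least Rayleigh quotient of the first integrals in $H^1_0$; see
also~\cite{CKRZ}. Proposition~\ref{propA} below is a nonlinear counterpart of the
lower bound. Steady Euler flows in $H^1_0$ arise in a similar way in Leray's
argument by contradiction for the stationary problem (see~\cite{KPR}). Under
suitable assumptions they are radial~\cite{HN,Ruiz}, but there are non-radial
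and unsteady examples~\cite{EFR1,EFR2}. We therefore need an estimate which
relies on no classification.
\end{remark}

\subsection{Strategy of the proof and plan of the paper}

Large solutions which dissipate slowly are close to the following objects.

\begin{definition}
Let $0<T\le\infty$. An \emph{adherent Euler flow} on $(0,T)$ is a field
$v\in L^\infty(0,T;H)\cap L^2_{\rm loc}([0,T);V)$ such that
\begin{equation}\label{euler}
\int_0^T\!\!\int_\Omega v\cdot\partial_t\varphi+(v\otimes v):\nabla\varphi=0
\end{equation}
for every divergence free $\varphi\in C_c^\infty((0,T)\times\Omega)$.
\end{definition}

We will see that $E(v):=\|v(t)\|^2$ and $Z(v):=\|\nabla v(t)\|^2$ are constant for
almost every $t$. We set
\[
\LE(\Omega):=\inf\Big\{\frac{Z(v)}{E(v)}\ ;\
v\ne0\text{ is an adherent Euler flow on }(0,\infty)\Big\}.
\]
Clearly $\LE\ge\lambda_1$. Moreover $\LE\le C/\rho^2$, since a circular vortex
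supported in an inscribed disc is a steady adherent flow. The proof is split into
three propositions.

\begin{proposition}[Decay at the Euler rate]\label{propA}
Let $0<\Lambda<\LE(\Omega)$. There exists $R=R(\Omega,\Lambda)$ such that all
Leray solutions to~\eqref{ns} satisfy
\begin{equation}\label{decay}
\|u(t)\|\le e^{-\nu\Lambda t}\|u(0)\|+\frac{F}{\nu\Lambda}+R\nu,\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proposition}[Inradius bound]\label{propB}
There is a universal constant $c>0$ such that $\LE(\Omega)\ge2c/\rho^2$ for every
domain $\Omega$.
\end{proposition}

\begin{proposition}[Case of equality]\label{propC}
Let $\Omega$ be a simply connected domain whose boundary contains a $C^\infty$
arc. If $\LE(\Omega)=\lambda_1$, then~\eqref{schiffer} has a solution.
\end{proposition}

We now deduce the theorems. We use the notations $v^\perp=(-v_2,v_1)$,
$\nabla^\perp=(-\partial_2,\partial_1)$ and $\omega=\partial_1v_2-\partial_2v_1$.
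Divergence free fields satisfy
\begin{equation}\label{ident}
(v\cdot\nabla)v=\tfrac12\nabla|v|^2+\omega v^\perp,\qquad
\Delta v=\nabla^\perp\omega.
\end{equation}

\begin{itemize}
\item Theorem~\ref{thm1} is Proposition~\ref{propA} with $\Lambda=c/\rho^2$, a
choice allowed by Proposition~\ref{propB}.

\item One has $\cM_\lambda=\cA$ whenever $\lambda<\LE$. Indeed, let $u$ be an
ancient solution as in the definition of $\cM_\lambda$ and pick
$\Lambda\in(\lambda,\LE)$. Apply~\eqref{decay} between times $s$ and $t$, and let
$s\to-\infty$. This gives $\|u(t)\|\le F/(\nu\Lambda)+R\nu$ for all $t\le0$.

\item Together with Proposition~\ref{propC}, this proves the first assertion of
Theorem~\ref{thm2}(ii). Conversely, let $\psi$ solve~\eqref{schiffer} and set
$v:=\nabla^\perp\psi$. Then $-\Delta v=\lambda_1v$, and
$\omega v^\perp=-(1-\lambda_1\psi)\nabla\psi$ is a gradient. Hence
$Ae^{-\nu\lambda_1t}v$ solves~\eqref{ns} with $f=0$ for every $A\in\R$.

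\item For Theorem~\ref{thm2}(i), choose $\rho_0$ with $2c/\rho_0^2>K$, and a
finite set $X\subset\Omega_0$ which meets every disc of radius $\rho_0$ contained
in $\Omega_0$. For small $r$, let $\Omega_r$ be $\Omega_0$ minus the closed discs
of radius $r$ centered on $X$. Then $\LE(\Omega_r)>K$, so $\cM_K=\cA$.

\item It remains to check that $\lambda_n(\Omega_r)\to\lambda_n(\Omega_0)$ as
$r\to0$. Since $V(\Omega_r)\subset V(\Omega_0)$, the min-max principle reduces this
to approximating each divergence free $\varphi\in C_c^\infty(\Omega_0)$ in $H^1$ by
elements of $V(\Omega_r)$. Near a point of $X$, taken as the origin, write
$\varphi=\nabla^\perp\psi$ with $\psi(0)=0$. Let $\eta_r(x):=\eta(\log|x|/\log r)$,
where $\eta$ is smooth, vanishes on $(-\infty,\frac12]$ and equals $1$ on
$[1,\infty)$. Then $|\nabla^k\eta_r|\le C|x|^{-k}|\log r|^{-1}$ for $k=1,2$, whence
$\|\nabla^2(\eta_r\psi)\|^2\le C(r+|\log r|^{-1})$. It suffices to subtract
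$\nabla^\perp(\eta_r\psi)$ from $\varphi$ at each point of $X$.
\end{itemize}

Section~\ref{sec:euler} gathers the basic properties of adherent flows, and
Section~\ref{sec:ns} proves Proposition~\ref{propA}. The heart of the paper is the
local estimate of Section~\ref{sec:local}, from which Proposition~\ref{propB} is
derived in Section~\ref{sec:global}. Proposition~\ref{propC} is proved in
Section~\ref{sec:equality}.

\section{Adherent Euler flows}\label{sec:euler}

\subsection{Two classical tools}

The first tool is the commutator lemma of DiPerna and Lions~\cite{DL}. Let
$v\in H^1(\R^2)$ be divergence free, let $\omega\in L^2(\R^2)$ and let
$\kappa_\delta$ be a standard mollifier. Then
$v\cdot\nabla(\omega*\kappa_\delta)-\diverg(\omega v)*\kappa_\delta$ is bounded in
$L^1$ by $C\|\nabla v\|\|\omega\|$, and tends to zero in $L^1$ as $\delta\to0$.

The second one is the div-curl lemma of Coifman, Lions, Meyer and
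Semmes~\cite{CLMS}. If $a,b\in L^2(\R^2;\R^2)$ are respectively divergence free and
curl free, then $a\cdot b$ belongs to the Hardy space $\mathcal H^1\subset L^1$,
with norm at most $C\|a\|\|b\|$. We also use that the Riesz transforms $R_j$ are
bounded on $\mathcal H^1$ and on $L^{3/2}$.

\subsection{Extension to the plane and conservation laws}

From now on, $q:=16/15$.

\begin{lemma}\label{lem:basic}
Let $v$ be an adherent Euler flow on $(0,T)$. Then $Z=\|\nabla v(t)\|^2$ is
constant for almost every $t$. The field $v$ is Lipschitz in time with values in
$L^1\cap L^{3/2}$, and $E=\|v(t)\|^2$ is constant. In $(0,T)\times\R^2$,
\begin{gather}
\partial_t|\omega|^q+\diverg(|\omega|^qv)=0,\label{renorm}\\
\partial_tv+(v\cdot\nabla)v+\nabla p=0,\label{plane}
\end{gather}
where, for a universal constant $C$ and almost every $t$,
\begin{equation}\label{pressure}
\|\nabla p\|_{L^1(\R^2)}\le C\sqrt{EZ},\qquad\|\nabla^2p\|_{L^1(\R^2)}\le CZ.
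\end{equation}
\end{lemma}

\begin{proof}
Taking $\varphi=\nabla^\perp\zeta$ in~\eqref{euler} and using~\eqref{ident}, we get
\begin{equation}\label{vort}
\iint\omega\,(\partial_t\zeta+v\cdot\nabla\zeta)=0
\end{equation}
for $\zeta\in C_c^\infty((0,T)\times\Omega)$. Let $d$ be the distance to
$\partial\Omega$. Choose $\chi_\delta\in C_c^\infty(\Omega;[0,1])$, equal to $1$ on
$\{d\ge\delta\}$, with $|\nabla\chi_\delta|\le C/\delta$. For
$\zeta\in C_c^\infty((0,T)\times\R^2)$, apply~\eqref{vort} to $\chi_\delta\zeta$.
The term containing $\nabla\chi_\delta$ is at most
$C\iint_{\{d<\delta\}}|\zeta||\omega||v|/d$, which tends to zero by Hardy's
inequality. So~\eqref{vort} holds in the whole plane.

By the commutator lemma and dominated convergence in time,
$\partial_t\beta(\omega)+\diverg(\beta(\omega)v)=0$ for every $\beta\in C^1(\R)$
with bounded derivative and $\beta(0)=0$. In particular $\int\beta(\omega)$ is
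constant. Letting $\beta$ increase to $s\mapsto s^2$ shows that
$\|\nabla v\|=\|\omega\|$ is constant. Hence $v$ is bounded in every $L^r$ with
$r<\infty$. Letting $\beta$ increase to $s\mapsto|s|^q$ then gives~\eqref{renorm}.

The field $g:=(v\cdot\nabla)v$ is bounded in $L^{3/2}$. Define
$\partial_jp:=\sum_kR_jR_kg_k$, so that $g+\nabla p$ is the Leray projection of $g$
in $\R^2$. The left-hand side of~\eqref{plane} is divergence free, and it is curl
free by~\eqref{vort}. Its integral against a test function of time is thus a
harmonic field in $L^{3/2}(\R^2)$, hence zero. This proves~\eqref{plane}. The
div-curl lemma applies to $g_k=v\cdot\nabla v_k$ and to
$\diverg g=\sum_k\partial_kv\cdot\nabla v_k$. Since
$\partial_i\partial_jp=R_iR_j\diverg g$, we obtain~\eqref{pressure}.

Finally, $\partial_tv$ is bounded in $L^1\cap L^{3/2}$ and $v$ is bounded in $L^6$.
So $v$ is continuous in $L^3$, and
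$\frac{\mathrm d}{\mathrm dt}\|v\|^2=-2\int v\cdot g=0$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $v_n$ be adherent flows on $(0,T_n)$, with $T_n\to\infty$ (the value
$T_n=\infty$ is allowed), $E(v_n)=1$ and $\limsup Z(v_n)\le\Lambda<\infty$. Then there is
an adherent flow $v$ on $(0,\infty)$ with $E(v)=1$ and $Z(v)\le\Lambda$.
\end{lemma}

\begin{proof}
By the previous proof, the fields $v_n$ are bounded in $V$ and uniformly Lipschitz
in $L^{3/2}$, hence equicontinuous in $H$. As $V$ is compactly embedded in $H$, a
subsequence converges in $H$, locally uniformly in time. The limit
satisfies~\eqref{euler}, and the bound on $Z$ follows by lower semicontinuity.
\end{proof}

\section{From large data to small viscosity}\label{sec:ns}

In this section we prove Proposition~\ref{propA}. We fix $0<\Lambda<\LE$ and write
$y(t):=\|u(t)\|$. The energy equality implies
\begin{equation}\label{slow}
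y(t)\le y(s)+F(t-s),\qquad s\le t.
\end{equation}

\subsection{Dissipation during a few turnover times}

\begin{lemma}\label{lem:step}
There exist $T_0,\e_1>0$ such that every Leray solution with viscosity $\e\le\e_1$,
with $F\le\Lambda\e$ and with $y(0)=1$ satisfies
\[
y(T_0)\le1-\e\Lambda T_0+FT_0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact}, there is $T_0$ such that every adherent flow on $(0,T_0)$
with $E=1$ has $Z>\Lambda$. Suppose that the conclusion fails, for this $T_0$, along
solutions $u_n$ with $\e_n\to0$. By~\eqref{slow},
\[
1-\e_n\Lambda T_0<y_n(t)\le1+\e_n\Lambda T_0\quad\text{on }[0,T_0],
\]
so $y_n\to1$ uniformly. Dividing the energy equality by $y_n$ and integrating,
\[
\e_n\int_0^{T_0}\frac{\|\nabla u_n\|^2}{y_n}\dd t\le1-y_n(T_0)+F_nT_0<\e_n\Lambda T_0.
\]
Thus $\limsup\int_0^{T_0}\|\nabla u_n\|^2\le\Lambda T_0$. By the equation and
Ladyzhenskaya's inequality, $\partial_tu_n$ is bounded in $L^2(0,T_0;V')$. The
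Aubin--Lions lemma provides a subsequence converging strongly in $L^2(0,T_0;H)$ and
weakly in $L^2(0,T_0;V)$. Its limit is an adherent flow with $E=1$ and $Z\le\Lambda$,
which contradicts the choice of $T_0$.
\end{proof}

\subsection{Scaling and iteration}

Let $u$ solve~\eqref{ns} and set $z(t):=y(t)-F/(\nu\Lambda)$. Let $s$ be a time such
that $z(s)\ge\nu/\e_1$, and let $A:=y(s)$. We rescale time and amplitude in the way
which is customary in control theory~\cite{Coron}. The field $t\mapsto u(s+t/A)/A$
is a Leray solution with viscosity $\e=\nu/A\le\e_1$, and its force has norm at most
$F/A^2\le\Lambda\e$. With $\tau:=T_0/A$, Lemma~\ref{lem:step} gives
\begin{equation}\label{onestep}
z(s+\tau)\le(1-\nu\Lambda\tau)z(s)\le e^{-\nu\Lambda\tau}z(s).
\end{equation}
For $s\le t\le s+\tau$, we deduce from~\eqref{slow} that
\begin{equation}\label{between}
z(t)\le e^{-\nu\Lambda(t-s)}z(s)+\tau\big(\nu\Lambda z(s)+F\big)
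=e^{-\nu\Lambda(t-s)}z(s)+\nu\Lambda T_0.
\end{equation}

Now fix $t$ with $z(t)>\nu/\e_1$, since otherwise there is nothing to prove. Let
$t_0\ge0$ be minimal such that $z\ge\nu/\e_1$ on $[t_0,t]$. Either $t_0=0$ or
$z(t_0)=\nu/\e_1$. The sequence $t_{k+1}:=t_k+T_0/y(t_k)$ passes $t$ after finitely
many steps, because $y$ is bounded on $[t_0,t]$. We use~\eqref{onestep} for the
complete steps and~\eqref{between} for the last one, and find
\[
z(t)\le e^{-\nu\Lambda(t-t_0)}z(t_0)+\nu\Lambda T_0.
\]
This proves~\eqref{decay} with $R:=1/\e_1+\Lambda T_0$.

\section{The cost of a point at rest in a uniform stream}\label{sec:local}

In this section and the next one, all constants are universal. We denote by $B_r$
the disc of radius $r$ centered at the origin, and by $\bar v_r(t)$ the mean of
$v(t)$ on $B_r$. We consider pairs $(v,p)$ given by Lemma~\ref{lem:basic}, in any
domain and up to a translation in time. This class is invariant under rigid motions
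and under the scalings $v\mapsto Av(A\ell t,\ell x)$. We assume that $v$ is defined
for $|t|<1$, and we set $Q:=(-1,1)\times B_1$.

\begin{proposition}\label{prop:local}
There is a universal constant $\e_*>0$ with the following property. Assume that $v$
vanishes on $(-1,1)\times B_{r_*}$ for some $r_*>0$, and that
$|\bar v_1(t)-e|\le\frac18$ for $|t|<1$, where $e$ is a unit vector. Then
\begin{equation}\label{cost}
\e:=\iint_Q|\nabla v|^2+|\nabla p|+|\nabla^2p|\ \ge\ \e_*.
\end{equation}
\end{proposition}

The point is that $\e_*$ does not depend on $r_*$. Without the equation, a
logarithmic profile connects $0$ to $e$ with a Dirichlet integral of order
$1/|\log r_*|$. Such a profile needs vorticity at a large number of scales around
the origin. We show that the stream does not let this vorticity stay in place.

\subsection{Scale invariant quantities}

Let $a$ be the mean of $v$ on $Q$, and let
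\[
D:=\int_{-1}^1\Big(\|\nabla v\|_{L^{3/2}(B_1)}^2+\|\nabla p\|_{L^1(B_1)}\Big)\dd t,
\qquad m:=\|\omega\|_{L^q(Q)}.
\]
For an interval $I$ with center $s$ and length $r$, we denote by $a(I)$, $D(I)$ and
$m(I)$ the same quantities for the pair $(v,p)(s+rt,rx)$. In terms of the cylinder
$Q_I:=(s-r,s+r)\times B_r$, the vector $a(I)$ is the mean of $v$ on $Q_I$, and
\begin{align}
rD(I)&=\int_{s-r}^{s+r}\Big(r^{-2/3}\|\nabla v\|^2_{L^{3/2}(B_r)}
+r^{-1}\|\nabla p\|_{L^1(B_r)}\Big)\dd t,\label{DI}\\
m(I)&=r^{1-3/q}\|\omega\|_{L^q(Q_I)}.\label{mI}
\end{align}

\begin{lemma}\label{lem:means}
For $0<r'<r$, one has
$|\bar v_{r'}-\bar v_r|\le(2\pi r')^{-1}\int_{B_r}|\omega|$.
\end{lemma}

\begin{proof}
Let $G$ be the radial function, vanishing outside $B_r$, such that
$\Delta G=\mathbf 1_{B_{r'}}/|B_{r'}|-\mathbf 1_{B_r}/|B_r|$. Then
$|\nabla G|\le(2\pi r')^{-1}$ and, by~\eqref{ident},
$\bar v_{r'}-\bar v_r=\int v\,\Delta G=-\int\omega\,\nabla^\perp G$.
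\end{proof}

\subsection{Oscillation of the velocity in a cylinder}

\begin{lemma}\label{lem:osc}
There is $\e_0\in(0,1)$ such that, if $D\le\e_0$, then
\begin{equation}\label{osc1}
|\bar v_1(t)-a|\le\frac{1+|a|}{16}\quad\text{for }|t|<1.
\end{equation}
If in addition $|a|\le2$, then $w:=v-a$ satisfies
\begin{equation}\label{osc2}
\|\omega w\|_{L^q(Q)}\le CD.
\end{equation}
\end{lemma}

\begin{proof}
All space norms are taken on $B_1$. Let $N(t):=\|\nabla v(t)\|_{L^{3/2}}$. The
Sobolev--Poincar\'e inequality gives $\|v-\bar v_1\|_{L^6}\le CN$. The quantity
$X:=\int_{-1}^1\|\partial_tv\|_{L^1}\dd t$ is finite by Lemma~\ref{lem:basic}, and
$|\bar v_1(t)-a|\le X$. By~\eqref{plane},
\[
X\le\int_{-1}^1\big(\|v\|_{L^3}N+\|\nabla p\|_{L^1}\big)\dd t\le C(|a|+X)\sqrt D+CD.
\]
If $\e_0$ is small, this implies $X\le C(1+|a|)\sqrt D$, and~\eqref{osc1} follows.

Assume that $|a|\le2$. Then $\|w(t)\|_{L^6}\le C(N(t)+X)$ and
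$\|w(t)\|_{L^1}\le X+\frac12\|w\|_{L^1(Q)}$. Hence
\[
\|w\|_{L^2_tL^6_x}+\|w\|_{L^\infty_tL^1_x}\le C\sqrt D.
\]
We have $\frac1q=\frac23+\frac78\cdot\frac16+\frac18$ and
$\frac1q=\frac12+\frac78\cdot\frac12$. H\"older's inequality, in space and then in
time, yields
\[
\|\omega w\|_{L^q(Q)}\le\|\omega\|_{L^2_tL^{3/2}_x}\,
\|w\|_{L^2_tL^6_x}^{7/8}\,\|w\|_{L^\infty_tL^1_x}^{1/8}\le CD.\qedhere
\]
\end{proof}

It matters that~\eqref{osc2} is linear in $D$. We will be able to sum $D$ over all
scales, but not $\sqrt D$.

\subsection{Sweeping of the vorticity}

\begin{lemma}\label{lem:sweep}
If $\frac12\le|a|\le2$ and $D\le\e_0$, then, for every $0<\theta\le\frac14$,
\begin{equation}\label{sweep}
\int_{-3/4}^{3/4}\int_{B_\theta}|\omega|^q\le C\theta m^q+CD^q.
\end{equation}
\end{lemma}

\begin{proof}
After a rotation, $a=(|a|,0)$. Fix $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ on
$(-\frac34,\frac34)\times B_{1/2}$. Let $\gamma(s):=2\arctan s$, so that
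$0<\gamma'\le2$ on $\R$ and $\gamma'\ge1$ on $[-1,1]$. Testing~\eqref{renorm} with
$\theta\chi\gamma(x_1/\theta)$, we find
\[
\iint|\omega|^q\chi\,\gamma'(x_1/\theta)\,v_1
=-\theta\iint|\omega|^q\gamma(x_1/\theta)\,(\partial_t\chi+v\cdot\nabla\chi).
\]
Since $|w|\le\frac14+2|w|^q$, the first component of $v$ satisfies
$v_1\ge\frac14-2|w|^q$, while $|v|\le3+2|w|^q$. Therefore
\[
\frac14\iint|\omega|^q\chi\,\gamma'(x_1/\theta)\le C\theta m^q+C\iint_Q|\omega w|^q.
\]
We conclude with~\eqref{osc2}.
\end{proof}

Let $1/\theta\ge4$ be an integer. The \emph{children} of an interval $I$ are the
$1/\theta$ intervals of equal length which partition it. We say that $I$ is
\emph{good} if
\[
|a(I)-e|\le\tfrac12\quad\text{and}\quad D(I)\le\e_0.
\]

\begin{lemma}\label{lem:children}
There is a universal choice of $\theta$ such that every good interval $I$ satisfies
\begin{equation}\label{children}
\sum_{I'\text{ child of }I}|I'|\,m(I')\le\tfrac12|I|\,m(I)+C|I|\,D(I).
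\end{equation}
\end{lemma}

\begin{proof}
By scaling, we may take $I=[-\frac12,\frac12)$. The cylinders $Q_{I'}$ lie in
$(-\frac34,\frac34)\times B_\theta$, and each point belongs to at most two of them.
By Jensen's inequality, \eqref{mI} and~\eqref{sweep},
\[
\Big(\theta\sum_{I'}m(I')\Big)^q\le\theta\sum_{I'}m(I')^q
\le C\theta^{q-1}m^q+C\theta^{q-2}D^q.
\]
As $q>1$, we can fix $\theta$ such that $C\theta^{q-1}\le2^{-q}$.
\end{proof}

\subsection{A stopping time argument. Proof of Proposition~\ref{prop:local}}

Let $\mathcal I_0:=\{I_0\}$ with $I_0:=[-\frac12,\frac12)$, and let $\mathcal I_{j+1}$
consist of the children of the intervals of $\mathcal I_j$. The intervals of
$\mathcal I_j$ have length $r_j:=\theta^j$, and their cylinders lie in $Q$. An
interval is \emph{active} if it is good and all its ancestors are good.

\paragraph{Summation of the errors.}
Since $\||x|^{-1/4}\|_{L^6(B_r)}=Cr^{1/12}$, H\"older's inequality gives
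\[
r^{-2/3}\|\nabla v\|_{L^{3/2}(B_r)}^2\le C\int_{B_r}\Big(\frac{|x|}r\Big)^{1/2}|\nabla v|^2.
\]
The cylinders of one generation overlap at most twice. Summing~\eqref{DI} over
$\mathcal I_j$, and then summing the geometric series in $j$, we obtain
\[
\sum_{j\ge0}\sum_{I\in\mathcal I_j}|I|\,D(I)\le C\iint_Q|\nabla v|^2+\frac{|\nabla p|}{|x|}.
\]
The field $(1-|x|)x/|x|$ has divergence $1/|x|-2$. Integrating by parts, we see that
$\int_{B_1}|h|/|x|\le\int_{B_1}2|h|+|\nabla h|$ for $h\in W^{1,1}(B_1)$. With
$h=\nabla p$, this leads to
\begin{equation}\label{carleson}
\sum_{j\ge0}\sum_{I\in\mathcal I_j}|I|\,D(I)\le C\e.
\end{equation}

\paragraph{The active cylinders contain little vorticity.}
Let $S_j$ be the sum of $|I|\,m(I)$ over the active intervals of $\mathcal I_j$. Then
$S_0\le m\le C\sqrt\e$. The parent of an active interval is active,
so~\eqref{children} gives
\[
S_{j+1}\le\tfrac12S_j+C\sum_{I\in\mathcal I_j}|I|\,D(I).
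\]
By~\eqref{carleson},
\begin{equation}\label{upper}
\sum_{j\ge0}S_j\le C(\sqrt\e+\e).
\end{equation}

\paragraph{The active cylinders contain enough vorticity to slow the stream.}
For $t\in I_0$, let $I_j(t)$ be the interval of $\mathcal I_j$ which contains $t$. If
$r_j\le r_*$, then $a(I_j(t))=0$ and $I_j(t)$ is not good. So there is a first index
$J=J(t)$ such that $I_J(t)$ is not good. Let $\mathcal T$ be the set of the times
$t\in I_0$ such that $D(I_J(t))\le\e_0$. By~\eqref{carleson},
\[
|I_0\setminus\mathcal T|\le\sum_{D(I)>\e_0}|I|\le C\e/\e_0.
\]
If $\e$ is below a universal threshold, then $|\mathcal T|\ge\frac12$.

Let $t\in\mathcal T$ and $b:=|a(I_J(t))-e|$. Then $b>\frac12$ and, by~\eqref{osc1} in
the cylinder of $I_J(t)$,
\[
|\bar v_{r_J}(t)-e|\ge b-\frac{2+b}{16}>\frac14.
\]
Since $|\bar v_1(t)-e|\le\frac18$, Lemma~\ref{lem:means} gives
\[
\frac18\le\sum_{j<J(t)}|\bar v_{r_{j+1}}(t)-\bar v_{r_j}(t)|
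\le C\sum_{j<J(t)}\frac1{r_j}\int_{B_{r_j}}|\omega(t)|.
\]
For $j<J(t)$, the interval $I_j(t)$ is active. By H\"older's inequality
and~\eqref{mI}, we have $|I|^{-1}\|\omega\|_{L^1(Q_I)}\le C|I|\,m(I)$. Integrating over
$\mathcal T$ and using~\eqref{upper}, we arrive at
\[
\frac1{16}\le C\sum_{j\ge0}S_j\le C(\sqrt\e+\e).
\]
Thus $\e$ is bounded from below by a universal constant, which proves~\eqref{cost}.

\section{Proof of the inradius bound}\label{sec:global}

We prove Proposition~\ref{propB}. Let $v\ne0$ be an adherent flow on $(0,\infty)$.
After a dilation, $\rho=\frac18$, and we have to show that $E\le CZ$.

\subsection{Covering of the domain}

For $k\in\frac12\mathbb Z^2$, the open disc of center $k$ and radius $\frac14$ is not
contained in $\Omega$. As $\Omega$ is Lipschitz, this disc contains a point
$x_k\notin\overline\Omega$, near which $v$ vanishes at all times. The unit discs $B^k$
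centered at the points $x_k$ cover the plane with universally bounded overlap. We keep
the finitely many which meet $\Omega$. Let $U_k(t)$ be the mean of $v(t)$ on $B^k$, and
let
\[
g_k(t):=\int_{B^k}|\nabla v|^2+|\nabla p|+|\nabla^2p|+|v||\nabla v|.
\]
By Lemma~\ref{lem:basic}, $U_k$ is bounded and Lipschitz, with $|U_k'|\le g_k$. The same
lemma and Poincar\'e's inequality show that, for almost every $t$,
\begin{equation}\label{cover}
\sum_kg_k(t)\le C\big(Z+\sqrt{EZ}\big),\qquad E\le C\sum_k|U_k(t)|^2+CZ.
\end{equation}

\subsection{Decomposition of the time axis}

\begin{lemma}\label{lem:time}
For every $k$ and every $T>0$,
\[
\int_0^T|U_k|^2\le C\int_0^Tg_k+3\sup|U_k|.
\]
\end{lemma}

\begin{proof}
We write $U$ and $g$ for $U_k$ and $g_k$. Let $t>0$ be such that $\sigma:=|U(t)|>0$. Let
$t^+$ be the largest time in $(t,t+2/\sigma]$ such that $|U-U(t)|\le\sigma/8$ on
$[t,t^+]$. Then
\begin{equation}\label{piece}
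\int_t^{t^+}|U|^2\le\frac2\sigma\Big(\frac{9\sigma}8\Big)^2\le3\sigma.
\end{equation}
If $t^+<t+2/\sigma$, then $\int_t^{t^+}g\ge|U(t^+)-U(t)|=\sigma/8$. If $t^+=t+2/\sigma$,
Proposition~\ref{prop:local} applies to the flow
\[
(s,x)\mapsto\sigma^{-1}v\big(t+(1+s)/\sigma,\ x_k+x\big),
\]
whose pressure carries the factor $\sigma^{-2}$, with $e=U(t)/\sigma$. It gives
$\int_t^{t^+}g\ge\e_*\sigma$. In both cases,
\begin{equation}\label{piece2}
\int_t^{t^+}|U|^2\le C\int_t^{t^+}g.
\end{equation}

Let $(\alpha,\beta)$ be a connected component of $\{t\in(0,T)\,;\,U(t)\ne0\}$. Pick
$t_0\in(\alpha,\beta)$ and set $t_{n+1}:=t_n^+$. The function $U$ does not vanish on
$[t_0,t_n]$. Since it is bounded and Lipschitz, the steps are bounded from below as long
as $|U|$ is. So either $t_n\to\beta$, or $\beta=T$ and the sequence passes $T$. We
sum~\eqref{piece2} over the complete steps, use~\eqref{piece} for the step containing
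$T$ if there is one, and let $t_0\to\alpha$. Summing over the components proves the
lemma.
\end{proof}

We now average~\eqref{cover} over $(0,T)$, apply Lemma~\ref{lem:time} and let
$T\to\infty$. This yields $E\le C(Z+\sqrt{EZ})$, hence $E\le CZ$.
Proposition~\ref{propB} is proved.

\section{The case of equality}\label{sec:equality}

We prove Proposition~\ref{propC}. Let $\Gamma$ be a smooth open arc of $\partial\Omega$,
with unit normal $n$ and tangent $\tau:=n^\perp$. We will use twice the following fact:
\begin{equation}\label{helm}
\phi\in H^2_0(\Omega)\ \text{ and }\ \Delta\phi+\lambda_1\phi=0
\quad\Longrightarrow\quad\phi=0.
\end{equation}
Indeed, the extension of $\phi$ by zero solves the same equation in $\R^2$, so its
Fourier transform vanishes off a circle.

\subsection{Reduction to the first eigenspace}

Assume that $\LE=\lambda_1$. By Lemma~\ref{lem:compact}, there is an adherent flow $v$ on
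$(0,\infty)$ with $E=1$ and $Z=\lambda_1$. It takes its values in the first eigenspace of
the Stokes operator, which has finite dimension. Testing~\eqref{plane} with an orthonormal
basis of this space shows that the coordinates of $v$ solve a quadratic differential
system. They are thus smooth and bounded functions of time.

Since $\Omega$ is simply connected, $v=\nabla^\perp\psi$ with $\psi(t)\in H^2_0(\Omega)$
and $\Delta^2\psi+\lambda_1\Delta\psi=0$. By elliptic regularity, $\psi$ is smooth on
$(0,\infty)\times(\Omega\cup\Gamma)$. The function $h:=\Delta\psi+\lambda_1\psi$ is
harmonic in $\Omega$. As $\omega=h-\lambda_1\psi$, the vorticity equation reads
\begin{equation}\label{heq}
\partial_th-\lambda_1\partial_t\psi+\nabla^\perp\psi\cdot\nabla h=0.
\end{equation}

\subsection{The flow is steady}

On $\Gamma$, both $\psi$ and $\nabla\psi$ vanish, so $\nabla^2\psi=h\,n\otimes n$ there. We
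evaluate~\eqref{heq} and its normal derivative on $\Gamma$, and obtain
\[
\partial_th=0,\qquad\partial_t\partial_nh=-h\,\partial_\tau h\qquad\text{on }\Gamma.
\]
By the first identity, $h\,\partial_\tau h$ does not depend on time on $\Gamma$. At each
point of $\Gamma$, the function $\partial_nh$ is therefore affine in time. It is also
bounded, hence constant. So the harmonic function $\partial_th$ has zero Cauchy data on
$\Gamma$, and it vanishes in $\Omega$. Applying~\eqref{helm} to $\partial_t\psi$ shows that
$\psi$ does not depend on time.

\subsection{The overdetermined problem}

Equation~\eqref{heq} now states that $h$ is constant along the regular level curves of
$\psi$. The function $\psi$ is continuous on $\overline\Omega$, vanishes on
$\partial\Omega$ and is not identically zero. By Sard's theorem, it takes a nonzero regular
value. A connected component of this level set is a smooth Jordan curve in $\Omega$. Its
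interior lies in $\Omega$, because $\Omega$ is simply connected. By the maximum principle,
$h$ is constant inside this curve, hence in all of $\Omega$. This constant is not zero,
by~\eqref{helm}. Therefore $\psi/h$ solves~\eqref{schiffer}, and Proposition~\ref{propC} is
proved.

\end{document}
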